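\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Isoperimetry for stable and infinitely divisible laws]
{Sharp isoperimetry for stable laws and for infinitely divisible laws with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for small volumes, the isoperimetric profile of every $\alpha$-stable law
on $\R^n$, $0<\alpha<2$. After scaling it equals $\alpha t^{1+1/\alpha}(1+o(1))$,
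uniformly in the dimension and in the spectral measure, and almost optimal sets are close
to complements of balls. At all volumes, balls are optimal up to a factor depending only
on $\alpha$. The lower bound is explicit and holds for every norm. It extends to
self-decomposable laws and to invariant measures of contracting equations with stable
noise. For an arbitrary infinitely divisible law we prove that a weak Cheeger inequality
passes from the L\'evy measure to the law, with no dependence on the dimension and
asymptotically no loss in the constants. The proofs rest on a non-local maximum principle.
\end{abstract}

\maketitle

\section{Introduction, definitions and main results.}

Let $\mu$ be a probability measure on $\R^n$, equipped with a norm $\|\cdot\|$. Unless
otherwise stated this is the Euclidean norm $|\cdot|$. Writing $A_h$ for the closed
$h$-neighborhood of a Borel set $A$, the boundary measure and the isoperimetric profile are
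$$
\mu_s(\partial A)=\liminf_{h\to0^+}\frac{\mu(A_h\setminus A)}h,\qquad
I_\mu(t)=\inf\{\mu_s(\partial A);\ \mu(A)=t\}.
$$
For Gaussian measures $I_\mu$ was found by Sudakov and Tsirelson \cite{ST} and by Borell
\cite{Bor}. For log-concave measures its order at $t=1/2$ is the subject of the
Kannan--Lov\'asz--Simonovits conjecture, of which proofs have very recently appeared (see
\cite{BKL} and the work of Song and Zhang quoted there).

For heavy tails, the available results rely on convexity, on a product structure, or on a
formula for the density. Bobkov \cite{Bob07} proved that a $(-1/\alpha)$-concave measure
satisfies $I_\mu(t)\ge c_\alpha t^{1+1/\alpha}/\mathrm{med}(|x|)$ for $t\le1/2$. Cattiaux,
Gozlan, Guillin and Roberto \cite{CGGR}, improving on \cite{BCR}, developed two methods.
Lyapunov functions apply to many explicit densities but give little control of the
dimension. Mass transport gives $I_{\mu^n}(t)\ge c\,nJ_\mu(ct/n)$ for products of a
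symmetric law with decreasing hazard rate, where $J_\mu$ is the density composed with the
quantile function. See \cite{CCG,Feng} for recent work in these two directions.

These methods leave out the heavy tailed laws produced by the central limit theorem. A
multivariate stable law is in general neither convex nor a product, and its density has no
usable expression. Its spectral measure is arbitrary, so its mass may escape to infinity
along any family of thin rays. Dimension free deviation bounds for Lipschitz functions are
due to Houdr\'e and Marchal \cite{HM} and to Breton, Houdr\'e and Privault \cite{BHP}.
There are also Poincar\'e and isoperimetric inequalities in which finite differences
replace the gradient \cite{Chen,HP}. None of these bounds $\mu_s(\partial A)$ from below,
and we know of no earlier determination of the order of $I_\mu$ for general stable laws.
Our aim is to obtain it, with the sharp constant for small volumes, within a general theory
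for infinitely divisible laws.

\smallskip
We recall some vocabulary from \cite{Sato}. An infinitely divisible law $\mu$ is the law at
time $1$ of a L\'evy process $(X_\tau)$. The semigroup $P_\tau f(x)=\EE f(x+X_\tau)$ has
generator
$$
Lf(x)=\langle b_0,\nabla f(x)\rangle+\tfrac12\mathrm{tr}(Q\nabla^2f(x))
+\int\big(f(x+y)-f(x)-\langle\nabla f(x),y\rangle\one_{|y|\le1}\big)\,d\nu(y),
$$
where $\nu$ is the L\'evy measure. We shall often meet L\'evy measures of the form
\begin{equation}\label{polar}
\int g\,d\nu=\int_{\|\theta\|=1}\int_0^\infty g(r\theta)\,j_\theta(r)\,dr\,d\lambda(\theta),
\end{equation}
with $j_\theta$ right continuous. The law is \emph{self-decomposable} if \eqref{polar} holds
with $rj_\theta(r)$ non-increasing \cite[Theorem 15.10]{Sato}. These are exactly the limit
laws of normalized partial sums of independent, asymptotically negligible vectors. The law
is \emph{$\alpha$-stable}, $0<\alpha<2$, if $Q=0$, $\lambda$ is a probability measure and
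$j_\theta(r)=\alpha a^\alpha r^{-1-\alpha}$. We call $a>0$ the \emph{size} of $\mu$ for the
given norm, so that $\nu(\|y\|>r)=(a/r)^\alpha$.

\begin{theorem}[Stable laws]\label{thstable}
Let $\mu$ be an $\alpha$-stable law of size $a$ on $\R^n$.
\begin{enumerate}
\item For any norm and all $t\in(0,1)$,
$$
I_\mu(t)\ge\frac\alpha a\,q_\alpha(t)^{1+\frac1\alpha},\qquad\text{where}\quad
q_\alpha(t)=t(1-t)\Big(1+\frac{1800\,t(1-t)}{2-\alpha}\Big)^{-1/2}.
$$
\item For the Euclidean norm there are concentric balls $B_t$, $0<t\le1/2$, with
$\mu(B_t^c)=t$, such that both $B_t$ and $B_t^c$ have boundary measure at most
$\frac\alpha a\,t^{1+1/\alpha}(1+Ct^{1/6})$.
\item For the Euclidean norm, if $\mu(A)=t\le1/2$ and
$\mu_s(\partial A)\le(1+\varepsilon)\frac\alpha a\,t^{1+1/\alpha}$ with $\varepsilon\ge0$,
then
$$
\mu(A\,\triangle\,B_t^c)\le C(\varepsilon^{1/3}+t^{1/6})\,t .
$$
\end{enumerate}
The constant $C$ depends only on $\alpha$.
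\end{theorem}

Thus, to first order, the profile sees the dimension and the spectral measure only through
the number $a$. For the product of $n$ standard Cauchy laws $a=2n/\pi$, so
$I_\mu(t)\sim\pi t^2/(2n)$ as $t\to0$, uniformly in $n$. The order $t^2/n$ in this example
is due to \cite{CGGR}.

Behind the theorem is a general principle: small sets inherit the isoperimetry of the
L\'evy measure. To state it we adapt the weak Cheeger inequalities of \cite{Bob07,CGGR}.

\begin{definition}
A L\'evy measure $\nu$ satisfies the weak Cheeger inequality with constants $\beta>0$ and
$d\ge0$ if
\begin{equation}\label{WC}
\int g\,d\nu\le\beta\int|\nabla g|\,d\nu+d
\end{equation}
for all $\mathcal C^1$ functions $g:\R^n\to[0,1]$ with bounded gradient which vanish near $0$.
\end{definition}

We also need the largest truncated variance of a linear form,
$$
\sigma(\beta)^2=\sup_{|\theta|=1}\Big(\langle Q\theta,\theta\rangle
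+\int\min(\langle\theta,y\rangle^2,\beta^2)\,d\nu(y)\Big).
$$
By dominated convergence, $\sigma(\beta)=o(\beta)$ as $\beta\to\infty$, for every law.

\begin{theorem}[From the L\'evy measure to the law]\label{thID}
For each $\varepsilon\in(0,1)$ there is $t_\varepsilon\in(0,1/2)$, depending on
$\varepsilon$ only, with the following property. If $\mu$ is an infinitely divisible law on
$\R^n$ whose L\'evy measure satisfies \eqref{WC}, then for all Borel sets $A$,
$$
\max\big(\beta,\varepsilon\sigma(\beta)\big)\,\mu_s(\partial A)\ \ge\
(1-\varepsilon)\min\big(\mu(A),1-\mu(A),t_\varepsilon\big)-d .
$$
\end{theorem}

Both $\beta$ and $d$ appear with coefficient one, and stable laws show that neither
coefficient can be lowered. The bulk of the measure enters only through linear forms, as
in the Kannan--Lov\'asz--Simonovits conjecture. We deduce sharp asymptotics for polynomial
tails of any index and for stretched exponential tails.

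Let us say what is not claimed. The constants are sharp in the limit of small volumes, and
we do not identify exact minimizers. Theorem \ref{thID} is a lower bound, which we match
from above for stable laws and in Proposition \ref{subexp}.

Our method descends from Bobkov's functional form of the Gaussian inequality \cite{Bob97}
and its semigroup proof by Bakry and Ledoux \cite{BL}. The use of the profile $p(1-p)$ comes
from Bobkov and Houdr\'e \cite{BH97,BH00}. With jumps there is no chain rule, and the term
that replaces it is non-local. Our observation is that, at a point of maximum, the
generator supplies a second non-local term of the opposite sign. Comparing the two is a
question about the L\'evy measure alone.

Section \ref{secmax} contains this maximum principle. In Section \ref{secweak} we derive
Theorem \ref{thID} and an explicit inequality for self-decomposable laws. Stable laws are
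treated in Section \ref{secstable} and stochastic equations in Section \ref{secsde}. A
technical density estimate is postponed to the Appendix.

\section{From a maximum principle to isoperimetric inequalities.}\label{secmax}

In this section the norm is arbitrary and $\|\cdot\|_*$ is the dual norm. We fix
$\delta\in[0,1/4]$, with $\delta=0$ unless the norm is Euclidean. We also fix a smooth
concave function $\Psi$ on $[0,1]$, positive on $(0,1)$, with $\Psi(0)=\Psi(1)=0$ and
$|\Psi'|\le1$.

Let $\mathcal A$ be the set of smooth functions $u:\R^n\to(0,1)$ which are periodic with
respect to some lattice of full rank. For $u\in\mathcal A$ and $s>0$, put $m=\Psi(u(0))$ and
define the following functions on $\R^n$:
\begin{gather*}
\xi=|u-u(0)|,\qquad T=m+\Psi'(u(0))(u-u(0)),\qquad D=T-\Psi(u),\\
z=\frac{s\nabla u}{\Psi(u)},\qquad \hat z=\frac z{\max(1,\|z\|_*)},\qquad z_0=z(0),\\
E=\big(s\|\nabla u\|_*-\Psi(u)\big)_+,\qquad
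E_\delta=(1-2\delta)E+\delta\,\Psi(u)\,|\hat z-z_0|^2 .
\end{gather*}
So $D$ is the gap between $\Psi$ and its tangent, and $E$ is an excess of gradient. We shall
constantly use
\begin{equation}\label{basic}
\Psi(u)\le T\le m+\xi,\qquad s\|\nabla u\|_*\le\Psi(u)+E .
\end{equation}

\begin{proposition}[Maximum principle]\label{max}
Let $s_0>0$ and $d_0,K\ge0$. Assume that for all $s\ge s_0$ and all $u\in\mathcal A$ with
$\|z_0\|_*<1$,
\begin{equation}\label{key}
\int D\,d\nu+\tfrac12|\Psi''(u(0))|\,\langle Q\nabla u(0),\nabla u(0)\rangle
\le\int E_\delta\,d\nu+d_0+\frac{Km}{s^2}.
\end{equation}
Set $S=(s_0^2+2K)^{1/2}$. Then every $\mathcal C^1$ function $f:\R^n\to[0,1]$ with bounded
gradient satisfies
\begin{equation}\label{func}
\frac{1-\delta}S\,\Psi\Big(\int f\,d\mu\Big)-\frac{d_0}{s_0}
\le\int\Big(\|\nabla f\|_*+\frac{\Psi(f)}{s_0}\Big)d\mu .
\end{equation}
For any probability measure, \eqref{func} implies
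$\mu_s(\partial A)\ge(1-\delta)\Psi(\mu(A))/S-d_0/s_0$ for all Borel sets $A$.
\end{proposition}

\begin{proof}
Let $\mathcal K\subset[0,1]\times\R^n$ be the compact set made of the pairs $(0,\zeta)$ with
$\|\zeta\|\le1$ and the pairs $(1-\delta-\delta|\zeta|^2,2\delta\zeta)$ with $|\zeta|\le1$.
For $p>0$ let $H(p,w)=\max_{(c,\zeta)\in\mathcal K}(cp+\langle w,\zeta\rangle)$. Explicitly,
$$
H(p,w)=(1-\delta)p+\delta|w|^2/p\ \text{ if }\|w\|_*\le p,\qquad
H(p,w)=\|w\|_*\ \text{ if }\|w\|_*\ge p .
$$
In particular $(1-\delta)p\le H(p,w)\le p+\|w\|_*$.

Take first $f\in\mathcal A$, and a smooth $g\ge\|\nabla f\|_*+\Psi(f)/s_0$ with the same
periods. Set $u=P_\tau f$, $s=(s_0^2+2K\tau)^{1/2}$ and
$$
F(\tau,x,c,\zeta)=\frac cs\,\Psi(u)+\langle\nabla u,\zeta\rangle-P_\tau g .
$$
Let $\eta>0$. We claim that $F\le\tau(d_0/s_0+\eta)$ on $[0,1]\times\R^n\times\mathcal K$.
If not, by periodicity the difference attains a positive maximum. There $\tau>0$, hence
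$\partial_\tau F\ge d_0/s_0+\eta$. After a translation the maximum is at $x=0$. We may take
for $(c,\zeta)$ any pair realizing $H(\Psi(u)/s,\nabla u)$ at that point. Freeze
$\tau,c,\zeta$ and let
$$
\mathcal E=H(\Psi(u)/s,\nabla u)-c\Psi(u)/s-\langle\nabla u,\zeta\rangle\ge0 .
$$
Since the maximum was also taken over $\mathcal K$, we have $F(y)+\mathcal E(y)\le F(0)$ for
all $y$. Together with $\nabla F(0)=0$ and $\nabla^2F(0)\le0$, this gives
$LF(0)\le-\int\mathcal E\,d\nu$. In particular $\mathcal E$ is integrable. The functions
$u$, $\nabla u$ and $P_\tau g$ are annihilated by $\partial_\tau-L$, and $ds/d\tau=K/s$.
Therefore, at the maximum,
\begin{equation}\label{atmax}
\partial_\tau F\le\frac cs\Big[\big(\Psi'(u)Lu-L\Psi(u)\big)(0)-\frac{Km}{s^2}\Big]
-\int\mathcal E\,d\nu .
\end{equation}
Note that $(\Psi'(u)Lu-L\Psi(u))(0)$ is the left hand side of \eqref{key}.

If $\|z_0\|_*\ge1$ we can choose $c=0$, and \eqref{atmax} gives $\partial_\tau F\le0$, a
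contradiction. If $\|z_0\|_*<1$ we choose $c=1-\delta-\delta|z_0|^2$ and $\zeta=2\delta z_0$.
The formula for $H$ then yields
$$
s\,\mathcal E=\delta\,\Psi(u)|\hat z-z_0|^2+(1-2\delta\langle z_0,\hat z\rangle)E\ge E_\delta .
$$
As $c\le1$, \eqref{key} and \eqref{atmax} give $\partial_\tau F\le d_0/s_0$, again a
contradiction. This proves the claim.

Now take $\tau=1$ and $x=0$, maximize over $\mathcal K$, let $\eta\to0$, and let $g$ converge
uniformly to $\|\nabla f\|_*+\Psi(f)/s_0$. We obtain \eqref{func} for $f\in\mathcal A$. A
general $f$ is a pointwise limit of elements of $\mathcal A$ whose gradients are uniformly
bounded and converge pointwise: mollify, cut off, periodize, and shrink the range into
$(0,1)$. So \eqref{func} follows by dominated convergence.

Finally, mollifying a truncated distance function gives smooth $f_h$ with
$\one_A\le f_h\le\one_{A_h}$ and $\|\nabla f_h\|_*\le(1+o(1))/h$. Both $\nabla f_h$ and
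$\Psi(f_h)$ vanish outside $A_h\setminus A$. If $\mu_s(\partial A)<\infty$, we conclude by
letting $h\to0$ along a sequence realizing the lower limit.
\end{proof}

\section{Weak Cheeger inequalities for the L\'evy measure and isoperimetry.}\label{secweak}

We verify \eqref{key} in two ways. The first is Euclidean and applies to all L\'evy
measures. The second works ray by ray and applies to all norms.

\subsection{A general result}

\begin{proof}[Proof of Theorem \ref{thID}]
Write $\sigma=\sigma(\beta)$ and set
$$
\delta=\frac\varepsilon7,\qquad\beta_1=\max(\beta,\varepsilon\sigma),\qquad
s_0=\frac{1+\delta}{1-3\delta}\,\beta_1 .
$$
Two parameters $\eta,\gamma\in(0,1)$ will be chosen in terms of $\delta$ only. Since
$\int_0^{1/2}dp/p=\infty$, there is a smooth concave $\Psi$, symmetric about $1/2$, with
$$
-\Psi''(p)\le\frac\gamma{p(1-p)},\qquad \Psi(p)=p\ \text{ on some interval }[0,t_\varepsilon].
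$$
Let $s\ge s_0$ and $u\in\mathcal A$ with $|z_0|<1$, and put $p_0=u(0)$. We may assume
$\int E_\delta\,d\nu<\infty$. By Taylor's formula, $D$ is at most $\gamma$ times the relative
entropy of the Bernoulli law of parameter $u$ with respect to that of parameter $p_0$. This
entropy is at most $\xi^2/(p_0(1-p_0))$, and $p_0(1-p_0)\ge m/2$. Hence
\begin{equation}\label{Dsmall}
D\le2\gamma\xi^2/m,\qquad
\tfrac12|\Psi''(p_0)|\langle Q\nabla u(0),\nabla u(0)\rangle\le\gamma m\sigma^2/s^2 .
\end{equation}
The errors will be measured by the finite quantity
$\mathcal J=m\int\min(1,\xi^2/m^2)\,d\nu$.

\smallskip\noindent\emph{Step 1: large increments.}
Let $\chi$ be the continuous function on $\R^+$ which vanishes on $[0,1]$, is affine on
$[1,2]$, and equals $\min(1,3^{-1-\delta}\eta(1+x)^\delta)$ for $x\ge2$. It equals $1$
beyond some $x_1=x_1(\eta,\delta)\ge1$. With $G(x)=\int_0^x\chi$ we have
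$$
(1+x)\chi(x)-(1+\delta)G(x)\le\eta .
$$
Indeed this is clear on $[0,2]$, and for $x>2$ the left hand side has derivative
$(1+x)\chi'-\delta\chi\le0$. Let $g=mG(\xi/m)$, and write $\chi$ for $\chi(\xi/m)$. By
\eqref{basic} and \eqref{Dsmall},
\begin{align*}
D&\le(1-\chi)D+\chi\,(m+\xi)-\chi\Psi(u)\\
&\le(2\gamma x_1^2+\eta)\,m\min(1,\xi^2/m^2)+(1+\delta)g-\chi\Psi(u).
\end{align*}
The function $g$ is admissible in \eqref{WC}, and $s|\nabla g|\le\chi\,(\Psi(u)+E)$. Since
$(1+\delta)\beta/s\le1-3\delta$, the term in $\chi\Psi(u)$ is absorbed and
\begin{equation}\label{step1}
\int D\,d\nu\le(1+\delta)d+(1-3\delta)\int E\,d\nu+(2\gamma x_1^2+\eta)\mathcal J .
\end{equation}

\noindent\emph{Step 2: small increments.} We show that, for a universal $C_0\ge1$,
\begin{equation}\label{step2}
\mathcal J\le C_0\Big(d+\int\big(E+\Psi(u)|\hat z-z_0|^2\big)d\nu+\frac{m\sigma^2}{s^2}\Big).
\end{equation}
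Let $q(y)=\int_{p_0}^{u(y)}dp/\Psi(p)$ and $l(y)=\langle z_0,y\rangle/s$, so that
$s\nabla(q-l)=z-z_0$. Because $|\Psi'|\le1$,
$$
\Psi(u)\ge me^{-|q|},\qquad |q|\ge\log(1+\xi/m)\ge\tfrac12\min(1,\xi/m).
$$
Let $\varphi(x)=\sin^2(\frac\pi2\min(|x|,1))$. Let $\omega:\R\to[0,1]$ be $\mathcal C^1$,
equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, with $|\omega'|\le2$. Consider
$\Phi=\varphi(q-l)\,\omega(l)$. It is $O(|y|^2)$ at the origin, hence integrable. It
satisfies \eqref{WC}, as one sees by composing it with smooth contractions that vanish near
$0$ and increase to the identity.

On $\Omega=\{|q-l|<1,\ |l|<2\}$ we have $\Psi(u)\ge e^{-3}m$. Moreover
$|\varphi'|\le\pi\sqrt\varphi$ and $|z-\hat z|=E/\Psi(u)$. Since $\beta\le s$,
\begin{align*}
\beta|\nabla\Phi|
&\le\pi\sqrt\Phi\,\Big(|\hat z-z_0|+\frac E{\Psi(u)}\Big)\one_\Omega+2\cdot\one_{|l|>1}\\
&\le\frac\Phi2+\frac Cm\big(\Psi(u)|\hat z-z_0|^2+E\big)+2\min(1,l^2),
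\end{align*}
with $C$ universal. We insert this in \eqref{WC} and absorb $\Phi/2$ on the left. As
$\min(1,q^2)\le2\Phi+2\min(1,l^2)$ and $m\le1$, inequality \eqref{step2} will follow from
\begin{equation}\label{lin}
\int\min(1,l^2)\,d\nu\le d+C\sigma^2/s^2 .
\end{equation}
To prove \eqref{lin}, write $z_0=|z_0|\theta$ with $|\theta|=1$, and let
$N(r)=\nu(|\langle\theta,y\rangle|>r)$. Apply \eqref{WC} to a function of
$|\langle\theta,y\rangle|$ rising from $0$ to $1$ on $[r,r+2\beta]$ with slope at most
$1/\beta$. This gives $N(r+2\beta)-d\le\frac12(N(r)-d)$. Consequently
$$
s^2\int\min(1,l^2)\,d\nu\le\int_0^s2rN\,dr
\le ds^2+\int_0^\beta2rN\,dr+C\beta^2N(\beta)\le ds^2+(1+C)\sigma^2 .
$$

\noindent\emph{Step 3: conclusion.} Choose $\eta$, and then $\gamma$, so that
$C_0(2\gamma x_1^2+\eta)\le\delta^3$. Then \eqref{Dsmall}, \eqref{step1} and \eqref{step2}
give \eqref{key} with $d_0=(1+2\delta)d$ and $K=2\delta^3\sigma^2$. Since
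$\delta\sigma\le s_0$, we have $S\le(1+2\delta)s_0$. Proposition \ref{max} yields
$$
\beta_1\mu_s(\partial A)\ge\frac{1-3\delta}{1+\delta}
\Big(\frac{1-\delta}{1+2\delta}\Psi(\mu(A))-(1+2\delta)d\Big)\ge(1-7\delta)\Psi(\mu(A))-d .
$$
It remains to note that $\Psi(p)\ge\min(p,1-p,t_\varepsilon)$.
\end{proof}

\subsection{Application: isoperimetric profile of laws with heavy tails}

When $\nu$ has the form \eqref{polar}, set
\begin{equation}\label{dbeta}
N_\theta(r)=\int_r^\infty j_\theta,\qquad
d_\theta=\sup_{r>0}\big(N_\theta(r)-\beta j_\theta(r)\big)_+,\qquad
d(\beta)=\int d_\theta\,d\lambda(\theta).
\end{equation}

\begin{lemma}\label{rays}
For the Euclidean norm, \eqref{WC} holds with $d=d(\beta)$. For any norm, if $\mu$ is
self-decomposable then $d(\beta)\le\nu(\|y\|>\beta)$.
\end{lemma}

\begin{proof}
Let $\bar g(r)=\sup_{r'\le r}g(r'\theta)$. Then
$\int\bar g\,j_\theta=\int\bar g'N_\theta\le\beta\int|\nabla g(r\theta)|j_\theta+d_\theta$,
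which gives the first point. If $rj_\theta(r)$ is non-increasing and $r<r'$, then
\begin{equation}\label{logbound}
N_\theta(r)-N_\theta(r')\le rj_\theta(r)\log(r'/r)\le r'j_\theta(r)/e .
\end{equation}
Taking $r'=\beta$ shows that $d_\theta\le N_\theta(\beta)$.
\end{proof}

Together with Theorem \ref{thID} for $\varepsilon=1/2$, this gives a bound with no assumption
on the tails.

\begin{corollary}
There is a universal $c>0$ such that for every self-decomposable law on $\R^n$, every
$t\le1/2$ and every $R>0$ with $\nu(|y|>R)\le ct$,
$$
I_\mu(t)\ge\frac{ct}{R+\sigma(R)} .
$$
\end{corollary}

We turn to sharp asymptotics. For $t\le1/2$, let
$I^\uparrow_\mu(t)=\inf_{t\le p\le1-t}I_\mu(p)$.

\begin{proposition}[Subexponential tails]\label{subexp}
Assume \eqref{polar}, where $\lambda$ is any probability measure on the Euclidean sphere and
$j_\theta=j$ is positive and log-convex. Let $N(r)=\int_r^\infty j$, $J=j\circ N^{-1}$ and
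$\varepsilon\in(0,1)$.
\begin{enumerate}
\item Let $t<\min(t_\varepsilon,N(0^+))$ and $\beta=1/J'((1-\varepsilon)t)$, where $J'$ is
the right derivative. If $\varepsilon\sigma(\beta)\le\beta$, then
$I_\mu^\uparrow(t)\ge J((1-\varepsilon)t)$.
\item If the law with tail $N(r)/N(1)$, $r\ge1$, is subexponential, then for $t$ small enough
$$
J((1-\varepsilon)t)\le I^\uparrow_\mu(t)\le J((1+\varepsilon)t).
$$
\end{enumerate}
\end{proposition}

Recall that a law on $\R^+$ is subexponential if the tail of its convolution square is
equivalent to twice its own tail.

\begin{proof}
Since $J'\circ N=-j'/j$, the function $J$ is convex and increasing, with $J(0^+)=0$. So
$d(\beta)=\sup_p(p-\beta J(p))$ is attained at $p=(1-\varepsilon)t$, and (1) follows from
Theorem \ref{thID}.

A subexponential tail satisfies $N(r+1)\sim N(r)$, which forces $J'(0^+)=0$. Thus
$\beta\to\infty$ as $t\to0$, and (1) applies. For the upper bound we use
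$\mu(|x|>r)\sim N(r)$. Here the upper estimate comes from the triangle inequality, the
exponential integrability of $X_1$ deprived of its jumps longer than $1$, and the tail
asymptotics of subexponential compound Poisson laws \cite{EGV}. The lower estimate comes
from the event that one jump is longer than $r+R$ while the rest of $X_1$ has norm at most
$R$, with $R$ large and fixed.

Define $r_1<r_2$ by $N(r_1)=(1+\varepsilon/2)t$ and $N(r_2)=(1+\varepsilon/4)t$. The shell
between these radii has measure $(1+o(1))\varepsilon t/4$ and width at least
$\varepsilon t/(4j(r_1))$. So for some $r\in(r_1,r_2)$ the set $\{|x|>r\}$ has boundary
measure at most $(1+o(1))J((1+\varepsilon/2)t)$. For small $t$ this is at most
$J((1+\varepsilon)t)$ by convexity, and the measure of the set lies in $[t,1/2]$.
\end{proof}

\begin{example}
Whatever $\lambda$ and $Q$, the choice $N(r)=(1+r)^{-\alpha}$, $\alpha>0$, gives
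$I^\uparrow_\mu(t)\sim\alpha t^{1+1/\alpha}$. The choice $N(r)=e^{-r^p}$, $0<p<1$, gives
$I^\uparrow_\mu(t)\sim p\,t\log^{1-1/p}(1/t)$.

Let now $\mu$ be the law of $\sum_{i\le k}Y_iv_i$, where the $v_i$ are unit vectors and the
$Y_i$ are i.i.d.\ and infinitely divisible, with finite variance and L\'evy density
$j(|x|)/2$, for $j$ as in (2). The function $J$ is replaced by $kJ(\cdot/k)$, and
$\sigma(\beta)^2\le\mathrm{Var}(Y_1)\|\sum v_i\otimes v_i\|_{\rm op}$. Hence
$$
I_\mu(t)\ge k\,J\big((1-\varepsilon)t/k\big)
$$
below a threshold depending only on $\varepsilon$, the law of $Y_1$ and this operator norm.
For an orthonormal basis this is the dependence on the dimension found in \cite{CGGR}.
\hfill$\diamondsuit$
\end{example}

\subsection{Self-decomposable laws and arbitrary norms}

For a general norm we replace $\sigma(\beta)$ by
$$
\Sigma(\beta)^2=\sup_{\|w\|_*\le1}\langle Qw,w\rangle+\int\min(\|y\|,\beta)^2\,d\nu(y).
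$$
All the constants are then explicit.

\begin{theorem}[Self-decomposable laws]\label{thSD}
Let $\mu$ be self-decomposable on $(\R^n,\|\cdot\|)$. For all $\beta>0$ and all Borel sets $A$,
$$
\mu_s(\partial A)\ge\frac{\mu(A)(1-\mu(A))}{\sqrt{\beta^2+100\,\Sigma(\beta)^2}}
-\frac{d(\beta)}\beta .
$$
\end{theorem}

\begin{proof}
We check \eqref{key} with $\Psi(p)=p(1-p)$, $\delta=0$, $s_0=\beta$, $d_0=d(\beta)$ and
$K=50\Sigma(\beta)^2$. Here $D=\xi^2$, $T\le1$ and $m\le1/4$. The Gaussian term is at most
$m^2s^{-2}\sup_{\|w\|_*\le1}\langle Qw,w\rangle$. So it suffices to fix a ray, drop the
index $\theta$, and prove
\begin{equation}\label{oneray}
\int_0^\infty(D-E)\,j\,dr\le d+\frac{50\,mv}{s^2},\qquad
v=\int_0^\infty\min(r,\beta)^2j\,dr=\int_0^\beta2rN\,dr,
\end{equation}
where $d=d_\theta$, assuming $\int Ej<\infty$.

The function $\tilde N=(N-d)_+$ satisfies $\tilde N\le\beta j$. Hence
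$\tilde N(r)\le N(\beta)e^{1-r/\beta}$ for $r\ge\beta$, and
\begin{equation}\label{Ntilde}
r^2\tilde N(r)\le\tfrac32v\quad(r>0),\qquad\int_0^\infty2r\tilde N\,dr\le5v .
\end{equation}
Let $\bar\xi$ be the running maximum of $\xi$ along the ray. By \eqref{basic},
$s\bar\xi'\le\Psi(u)+E\le m+\bar\xi+E$. We cut the ray at $r_1=s/5$.

For $r>r_1$, put $w=\min(1,m+\bar\xi)$. Then $D-E=T-(\Psi(u)+E)\le w-sw'$, and
$$
\int_{r_1}^\infty(w-sw')j=w(r_1)N(r_1)+\int_{r_1}^\infty w'(N-sj)\le d+w(r_1)(N(r_1)-d).
$$
Using instead $D\le1$ when $N(r_1)<d$, we get in all cases
\begin{equation}\label{tail}
\int_{r_1}^\infty(D-E)j\le\min(d,N(r_1))+(m+\bar\xi(r_1))\tilde N(r_1).
\end{equation}

For $r\le r_1$, let $V(r)=\int_0^rE$. Gronwall's lemma and $e^{1/5}\le5/4$ give
$\bar\xi\le\frac5{4s}(mr+V)$. Since $\bar\xi\le1$,
$$
D\le\Big(\frac{5mr}{4s}\Big)^2+\frac{5V}{2s}\le\frac{2mr^2}{5s^2}+\frac{5V}{2s}.
$$
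By \eqref{Ntilde},
$\int_0^{r_1}r^2j=\int_0^{r_1}2r(N-N(r_1))\le5v+r_1^2(d-N(r_1))_+$. Adding \eqref{tail}, we find
\begin{multline*}
\int_0^{r_1}Dj+\int_{r_1}^\infty(D-E)j\\
\le d+\frac{2mv}{s^2}+\frac54m\tilde N(r_1)
+\frac5{2s}\int_0^{r_1}Vj+\frac5{4s}V(r_1)\tilde N(r_1).
\end{multline*}
The third term is at most $47mv/s^2$ by \eqref{Ntilde}. Let $B=\int_0^{r_1}Ej$. By
\eqref{logbound}, $\int_0^{r_1}Vj=\int_0^{r_1}E\,(N-N(r_1))\le r_1B/e$. Also
$$
\tilde N(r_1)\le N(r_1)-N(s)+sj(s)\le(1+\log5)\,r_1j(r_1),\qquad V(r_1)j(r_1)\le B .
$$
So the last two terms add up to at most $\big(\frac1{2e}+\frac{1+\log5}4\big)B\le B$. This
proves \eqref{oneray}.
\end{proof}

\section{The isoperimetric problem for stable laws.}\label{secstable}

We now prove Theorem \ref{thstable}. By scaling we take $a=1$, so that
$j(r)=\alpha r^{-1-\alpha}$ and $N(r)=r^{-\alpha}$. Here and in the Appendix, $c$, $C$ and
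$O(\cdot)$ depend only on $\alpha$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thstable} (1)]
Let $q=q_\alpha(t)$ and $\beta=q^{-1/\alpha}/(1+\alpha)$. The supremum in \eqref{dbeta} is
attained at $r=(1+\alpha)\beta$, so $d(\beta)=q/(1+\alpha)$. Moreover
$$
\frac{\Sigma(\beta)^2}{\beta^2}=\frac{2\beta^{-\alpha}}{2-\alpha}\le\frac{18\,q}{2-\alpha}
\le\frac{18\,t(1-t)}{2-\alpha}.
$$
Theorem \ref{thSD} gives $I_\mu(t)\ge(q-d(\beta))/\beta=\alpha q^{1+1/\alpha}$.
\end{proof}

\subsection{Euclidean balls}

Let $\Pi$ be a Poisson process with intensity $\nu$. Let $Z$ be the sum of its points, not
compensated if $\alpha<1$, compensated on $\{|y|\le1\}$ if $\alpha=1$, and fully compensated
if $\alpha>1$. After a translation, $\mu$ is the law of $Z$. Let $M=\max_{y\in\Pi}|y|$. We
shall use Mecke's formula \cite[Theorem 4.1]{LP}: for measurable $F\ge0$,
$$
\EE\sum_{y\in\Pi}F(y,\Pi)=\int\EE F(y,\Pi\cup\{y\})\,d\nu(y).
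$$
Adding the point $y$ to $\Pi$ changes $Z$ into $Z+y$. The next lemma is proved in the Appendix.

\begin{lemma}\label{density}
The variable $|Z|$ has a density $h$, and for all $\rho>0$,
$$
\Big|\frac{h(\rho)}{j(\rho)}-1\Big|\le C(\rho^{-\alpha/6}+\rho^{-\alpha}),\qquad
\PP(|Z|\le\rho)\le C\rho,\qquad\EE|Z|^{\alpha/2}\le C .
$$
\end{lemma}

\begin{remark}
The density of the norm of a stable vector was studied by Fristedt \cite{Fri}, Lifshits
\cite{Lif} and \.Zak \cite{Zak}, among others. What we need is uniformity in $n$ and
$\lambda$. In general Banach spaces the density may be unbounded \cite{Lif}.
\hfill$\diamondsuit$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thstable} (2)]
Let $B_t$ be the centered ball of measure $1-t\ge1/2$, and $\rho$ its radius. By the lemma,
$\rho\ge c$ and $t=\rho^{-\alpha}(1+O(\rho^{-\alpha/6}))$. This gives $\rho^{-\alpha}\le Ct$
for large $\rho$, and then for all $\rho\ge c$ since $t$ decreases with $\rho$. Hence
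$\rho^{-\alpha}\le t(1+Ct^{1/6})$. The boundary measures of $B_t$ and $B_t^c$ are at most
$j(\rho)(1+C\rho^{-\alpha/6})\le\alpha t^{1+1/\alpha}(1+Ct^{1/6})$.
\end{proof}

\subsection{Almost optimal sets}

The idea is to remove just enough large jumps to get a true Cheeger inequality. An almost
optimal set must then contain most of the removed mass.

\begin{proof}[Proof of Theorem \ref{thstable} (3)]
We may assume that $\varepsilon$ and $t$ are small. Let $R=t^{-1/\alpha}$ and
$\beta=R/(1+\alpha)$. Write $\nu=\nu_1+\nu_2$, where $\nu_1$ has the radial density
$$
j_1(r)=j(r)\ \text{ for }r\le R,\qquad j_1(r)=j(R)e^{-(r-R)/\beta}\ \text{ for }r>R .
$$
For $x=r/R>1$ we have $j_1/j=(xe^{1-x})^{1+\alpha}$. So $\nu_2\ge0$, and
$\nu_2\ge c\eta^2\nu$ on $\{|y|>(1+\eta)R\}$ for $0<\eta\le1$. The mass of $\nu_2$ is
$t/(1+\alpha)=d(\beta)$. It follows that the quantity \eqref{dbeta} vanishes for $\nu_1$.

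Split $\Pi$ into independent Poisson processes $\Pi_1,\Pi_2$ with intensities $\nu_1,\nu_2$,
and let $\mu_1$ be the law of $Z-\sum_{y\in\Pi_2}y$. It is self-decomposable because
$\beta<R$. Considering the event $\Pi_2=\emptyset$ shows that $\mu_1\le e^t\mu$. Theorem
\ref{thSD}, applied to $\mu_1$, gives
$$
\mu_1(A)(1-te^t)\le(1+Ct)\,\beta\,e^t\mu_s(\partial A),\quad\text{so that}\quad
\mu_1(A)\le(1+\varepsilon+Ct)\frac{\alpha t}{1+\alpha}.
$$
On the other hand, by Mecke's formula, $t\le\mu_1(A)+\int\PP(Z+y\in A)\,d\nu_2(y)$. Hence
$$
\int\PP(Z+y\notin A)\,d\nu_2(y)\le(\varepsilon+Ct)\,t .
$$
Since $\nu(R<|y|\le(1+\eta)R)\le\alpha\eta t$, the choice $\eta=(\varepsilon+t)^{1/3}$ leads to
$$
\PP(M>R,\ Z\notin A)\le\int_{|y|>R}\PP(Z+y\notin A)\,d\nu(y)\le C(\varepsilon+t)^{1/3}t .
$$
Similarly, by Mecke's formula and Lemma \ref{density},
$$
\PP(M>R,\ |Z|\le R)\le\EE\big[N(R)-N(R+|Z|)\big]\le Ct\,\EE\min(1,|Z|/R)\le Ct^{3/2}.
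$$
Each of the events $\{M>R\}$, $\{Z\in A\}$, $\{|Z|>R\}$ and $\{Z\notin B_t\}$ has probability
$t+O(t^{7/6})$. Up to the errors above, the first is contained in the second and in the
third. The last two are nested. The result follows.
\end{proof}

\section{Links with equations driven by stable noise.}\label{secsde}

The theorem of Bakry and Ledoux \cite{BL} compares the profile of a uniformly contracting
diffusion with that of the Ornstein--Uhlenbeck process. Because Theorem \ref{thstable} (1)
allows any norm, it has a consequence of the same kind for heavy tails. Neither
reversibility nor a formula for the invariant measure is needed.

\begin{corollary}[L\'evy--Gromov type inequality]
Let $(X_\tau)$ be a L\'evy process on Euclidean $\R^n$ such that $X_1$ is $\alpha$-stable of
size $a$. Let $b:\R^n\to\R^n$ be $\mathcal C^1$ and Lipschitz, with
$\langle b(x)-b(x'),x-x'\rangle\ge\kappa|x-x'|^2$ for some $\kappa>0$. Then any invariant
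probability measure $\pi$ of $dY_\tau=-b(Y_\tau)d\tau+dX_\tau$ satisfies
$$
I_\pi(t)\ge\frac{\alpha(\alpha\kappa)^{1/\alpha}}a\,q_\alpha(t)^{1+\frac1\alpha},
\qquad t\in(0,1).
$$
For $b(x)=\kappa x$ the two sides are equivalent as $t\to0$.
\end{corollary}

\begin{proof}
Fix $t$ and $a'>a(\alpha\kappa)^{-1/\alpha}$. For stable laws of size $a'$, Theorem
\ref{thstable} (1) was deduced from an inequality \eqref{func} whose constants depend only
on $\alpha$, $t$ and $a'$. Such an inequality is preserved by $1$-Lipschitz $\mathcal C^1$
maps, so it also holds for smaller sizes. It is preserved by weak limits as well.

Consider the Euler scheme $y_{k+1}=y_k-hb(y_k)+X_{(k+1)h}-X_{kh}$, with $y_0=0$. The map
$x\mapsto x-hb(x)$ is $\ell$-Lipschitz, with $\ell=(1-2\kappa h+\mathrm{Lip}(b)^2h^2)^{1/2}$.
So $y_k$ is a $\mathcal C^1$ function of the vector
$(\ell^{k-1-i}(X_{(i+1)h}-X_{ih}))_{0\le i<k}$, and this function is $1$-Lipschitz for the
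norm $\sum_i|v_i|$. For that norm the vector is $\alpha$-stable of size at most
$a(h/(1-\ell^\alpha))^{1/\alpha}$, which is less than $a'$ for small $h$. Thus the law of
$y_k$ satisfies \eqref{func}.

Letting $h\to0$ with $kh=\tau$, the same holds for the law of $Y_\tau$ started from $0$. Two
solutions with the same noise approach each other at rate $e^{-\kappa\tau}$, so this law
converges to $\pi$. We conclude by Proposition \ref{max}, letting $a'$ decrease to
$a(\alpha\kappa)^{-1/\alpha}$. When $b(x)=\kappa x$, the law $\pi$ is stable of exactly this
size, and Theorem \ref{thstable} (2) applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{density}]
We integrate over the length of the largest jump. The Jacobian has a singularity involving
a projection of $Z$, so we treat all projections together, by induction on the rank.

For an orthogonal projection $P$, let $a_P^\alpha=\int|P\theta|^\alpha d\lambda\le1$. If
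$a_P=0$ then $PZ=0$, and we set $h_P=0$. Otherwise the non-zero points $Py$, $y\in\Pi$, form
a Poisson process whose intensity $\nu_P$ is stable of size $a_P$, with some angular law
$\lambda_P$. Let $M_P$ be the largest norm of these points and $U_P=|PZ|/M_P$. The variable
$\Gamma=(a_P/M_P)^\alpha$ is standard exponential.

\smallskip\noindent\emph{Step 1: for each integer $k\ge1$,
$\|U_P\|_{2k}\le C_k\log(e/a_P)$, where $C_k$ depends only on $k$ and $\alpha$.}
Given the largest point $y_*$, the others form a Poisson process with intensity $\nu_P$
restricted to $\{|y|<M_P\}$. Let $S$ be their compensated sum, and write $PZ=y_*+S+\Delta$.
For $i\ge2$ we have $\int_{|y|<M_P}|y|^id\nu_P=\alpha\Gamma M_P^i/(i-\alpha)$. Expanding
$\langle S,S\rangle^k$ in cumulants gives
$$
\EE\big[|S|^{2k}\,\big|\,y_*\big]\le\sum_{\mathcal P}\prod_{B\in\mathcal P}
\int_{|y|<M_P}|y|^{\#B}d\nu_P\le C_k(1+\Gamma)^kM_P^{2k},
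$$
where $\mathcal P$ runs over the partitions of $\{1,\dots,2k\}$ without singletons.

The drift $\Delta$ equals $\int_{|y|<M_P}y\,d\nu_P$ if $\alpha<1$, and
$-\int_{|y|>M_P}y\,d\nu_P$ if $\alpha>1$. In both cases $|\Delta|\le C\Gamma M_P$. If
$\alpha=1$ then $\Delta=\int P\theta\,\log(M_P/|P\theta|)\,d\lambda$, and Jensen's inequality
gives $|\Delta|\le\Gamma M_P(|\log\Gamma|+2\log(1/a_P))$. The claim follows.

\smallskip\noindent\emph{Step 2: an upper bound.}
Let $\Theta$ have law $\lambda_P$ and be independent of $\Pi$. Mecke's formula, applied to
the largest point, gives for $\varphi\ge0$
\begin{equation}\label{largest}
\EE\varphi(|PZ|)=a_P^\alpha\,\EE\int_{M_P}^\infty\varphi(|PZ+r\Theta|)\,j(r)\,dr .
\end{equation}
Let $P'=P-\Theta\otimes\Theta$, a projection of smaller rank. Changing variables, we see that
$|PZ|$ has the density
\begin{equation}\label{hP}
h_P(\rho)=a_P^\alpha\,\EE\Big[W\sum_rj(r)\Big],\qquad
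W=\frac{\rho\,\one_{|P'Z|<\rho}}{\sqrt{\rho^2-|P'Z|^2}},
\end{equation}
where the sum is over the solutions $r>M_P$ of $|PZ+r\Theta|=\rho$. There are at most two,
and each satisfies $\rho\le r(1+U_P)$. By Step 1 and H\"older's inequality, and because
$a_P^\alpha\log^{1+\alpha}(e/a_P)\le C$,
\begin{equation}\label{hPbound}
h_P(\rho)\le2j(\rho)\,a_P^\alpha\,\EE\big[(1+U_P)^{1+\alpha}W\big]\le Cj(\rho)\|W\|_{3/2}.
\end{equation}
Let $\Lambda_k$ be the supremum of $\rho h_P(\rho)/(1+\rho^{-2\alpha})$ over all $\rho>0$ and
all $P$ of rank at most $k$, so that $\Lambda_0=0$. Suppose $P$ has rank at most $k$. If
$W>w\ge2$, then $\rho(1-w^{-2})<|P'Z|<\rho$. Conditioning on $\Theta$, we get
$$
\PP(W>w)\le C\Lambda_{k-1}(1+\rho^{-2\alpha})w^{-2},\quad\text{hence}\quad
\|W\|_{3/2}\le C(1+\Lambda_{k-1}^{1/2})(1+\rho^{-\alpha}).
$$
By \eqref{hPbound}, $\Lambda_k\le C(1+\Lambda_{k-1}^{1/2})$. So the $\Lambda_k$ are bounded by
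a constant depending only on $\alpha$.

From now on $P$ is the identity, and we drop the index. We have shown that
$\|W\|_{3/2}\le C(1+\rho^{-\alpha})$ and $h(\rho)\le Cj(\rho)(1+\rho^{-\alpha})$. This gives
the first assertion for $\rho\le1$. It also gives $\PP(|Z|>\rho)\le C\rho^{-\alpha}$, hence
$\EE|Z|^{\alpha/2}\le C$. Moreover \eqref{largest} yields
$\PP(|Z|\le\rho)\le2\rho\,\EE j(M)\le C\rho$.

\smallskip\noindent\emph{Step 3: the case $\rho\ge1$.}
Let $\mathcal G=\{|Z|\le\rho/4,\ M\le\rho/2\}$, so that $\PP(\mathcal G^c)\le C\rho^{-\alpha}$.
On $\mathcal G$ the sum in \eqref{hP} has exactly one term, with $|r-\rho|\le|Z|$, and
$1\le W\le1+|Z|/\rho$. Since $\EE\min(1,|Z|/\rho)\le C\rho^{-\alpha/2}$, the contribution of
$\mathcal G$ to $h(\rho)$ is $j(\rho)(1+O(\rho^{-\alpha/2}))$. The contribution of
$\mathcal G^c$ is at most
$$
2j(\rho)\,\|(1+U)^{1+\alpha}\|_6\,\|W\|_{3/2}\,\PP(\mathcal G^c)^{1/6}
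\le Cj(\rho)\rho^{-\alpha/6}.
$$
The lemma is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an
infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.
\bibitem{BCR} F. Barthe, P. Cattiaux and C. Roberto. Concentration for independent random
variables with heavy tails. \emph{Appl. Math. Res. Express}, 2005.
\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the
Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.
\bibitem{Bob97} S. G. Bobkov. An isoperimetric inequality on the discrete cube, and an
elementary proof of the isoperimetric inequality in Gauss space. \emph{Ann. Probab.} 25, 1997.
\bibitem{Bob07} S. G. Bobkov. Large deviations and isoperimetry over convex probability
measures with heavy tails. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{BH97} S. G. Bobkov and C. Houdr\'e. Isoperimetric constants for product probability
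measures. \emph{Ann. Probab.} 25, 1997.
\bibitem{BH00} S. G. Bobkov and C. Houdr\'e. Weak dimension-free concentration of measure.
\emph{Bernoulli} 6, 2000.
\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space.
\emph{Invent. Math.} 30, 1975.
\bibitem{BHP} J.-C. Breton, C. Houdr\'e and N. Privault. Dimension free and infinite variance
tail estimates on Poisson space. \emph{Acta Appl. Math.} 95, 2007.
\bibitem{CCG} P. Cattiaux, P. Cordero-Encinar and A. Guillin. Weak functional inequalities
for perturbed measures. arXiv:2603.07790.
\bibitem{CGGR} P. Cattiaux, N. Gozlan, A. Guillin and C. Roberto. Functional inequalities for
heavy tails distributions and application to isoperimetry. arXiv:0807.3112.
\bibitem{Chen} L. H. Y. Chen. Poincar\'e-type inequalities via stochastic integrals.
\emph{Z. Wahrsch. Verw. Gebiete} 69, 1985.
\bibitem{EGV} P. Embrechts, C. M. Goldie and N. Veraverbeke. Subexponentiality and infinite
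divisibility. \emph{Z. Wahrsch. Verw. Gebiete} 49, 1979.
\bibitem{Feng} S. Feng. Variance bounds in product measures without exponential tails.
arXiv:2601.15450.
\bibitem{Fri} B. Fristedt. Expansions for the density of the absolute value of a strictly
stable vector. \emph{Ann. Math. Statist.} 43, 1972.
\bibitem{HM} C. Houdr\'e and P. Marchal. On the concentration of measure phenomenon for
stable and related random vectors. \emph{Ann. Probab.} 32, 2004.
\bibitem{HP} C. Houdr\'e and N. Privault. Isoperimetric and related bounds on configuration
spaces. \emph{Statist. Probab. Lett.} 78, 2008.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge
University Press, 2018.
\bibitem{Lif} M. A. Lifshits. Distribution density of the norm of a stable vector.
\emph{Zap. Nauchn. Sem. LOMI} 158, 1987.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}.
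Cambridge University Press, 1999.
\bibitem{ST} V. N. Sudakov and B. S. Tsirelson. Extremal properties of half-spaces for
spherically invariant measures. \emph{Zap. Nauchn. Sem. LOMI} 41, 1974.
\bibitem{Zak} T. \.Zak. A formula for the density of the norm of stable random vectors in
Hilbert spaces. \emph{Probab. Math. Statist.} 10, 1989.
\end{thebibliography}
\end{document}
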